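# A direct proof of the reducibility of symmetrizations of large cross-characteristic representations of finite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magaard, Röhrle and Testerman showed that a finite classical group, embedded in a classical algebraic group by a $Q$-linear large cross-characteristic representation, is reducible on essentially every irreducible module other than the natural one. We give a shorter proof. It needs no computer calculation and does not use the classifications of irreducible tensor products and squares.

## 1. Introduction

By Aschbacher's theorem [As], a maximal subgroup of a finite classical group is geometric or normalizes an absolutely irreducible quasisimple group. Deciding which subgroups of the second kind are maximal leads to branching problems. One of these is the subject of [MRT].

Let $H$ be a quasisimple finite classical group over $\mathbb F_q$, of characteristic $p$, and let $k$ be an algebraically closed field of characteristic $\ell\ne p$. Let $P=QL$ be the stabilizer of a singular $1$-space, with $Q=O_p(P)$. For a linear character $\chi$ of $Q$ and a $kH$-module $W$, let $W_\chi$ be the $\chi$-eigenspace and $P_\chi=QL_\chi$ the stabilizer of $\chi$. The module $W$ is *$Q$-linear large* if, for some $\chi\neq1$, the space $W_\chi$ contains an irreducible $L_\chi^\infty$-submodule of dimension greater than $1$.

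**Theorem 1** ([MRT]). *Let $G$ be a simply connected simple algebraic group of classical type over $k$, with natural module $W$. Suppose that $H\le G$ and that $W$ is irreducible and $Q$-linear large for $H$.*

*(a) If $V$ is a nontrivial restricted irreducible $kG$-module other than $W$ and $W^*$, then $V|_H$ is reducible.*

*(b) Let $V$ be a twisted tensor product of two or more nontrivial restricted irreducible modules. If $V|_H$ is irreducible, then $q\le3$, $H$ is not of linear type, and $V$ is a Frobenius twist of $X\otimes Y^\delta$. Here $X,Y\in\{W,W^*\}$, $Y^\delta$ is a Frobenius twist of $Y$, and $X|_H\not\cong Y^\delta|_H$.*

Our proof also shows that in (b) the group $H$ is orthogonal, or symplectic with $q=2$.

The proof in [MRT] reduces to modules of degree two by a long case analysis. It then quotes [MM, MMT, MT] and treats the cases those papers leave open. We use none of these results. According to [GT, §2], the papers [MM, MMT] consider $S^2W$ and $\Lambda^2W$ only for self-dual $W$; our argument covers all $W$.

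The method is to find a small submodule for a subgroup of small index. Writing weights in coordinates reduces all degrees above two to one numerical lemma. In degree two we take fixed points of a unipotent radical and then an eigenspace of a central element of the Levi factor. Where this is not enough, we use the fact that $W^*$ is a twist of $W$ by an isometry, or, for linear groups, a fixed vector of $\mathrm{SL}_2$. Character tables are needed only for one module of $\Omega_{10}^-(2)$ and for the exceptional covers.

Several ideas come from earlier work. The comparison of Weyl orbits with induced modules is from [MRT], where it is attributed to Liebeck and Seitz. Fixed points of unipotent radicals and of centralizers are used in [MT] and [MM, MMT]. Obtaining duals by twisting is the idea of [MVW].

## 2. Notation

Put $m=\dim W$ and $l=\lfloor m/2\rfloor$. Fix $\chi$ as in the definition, let $n$ be the length of its $P$-orbit, and put $d=\dim W_\chi$. Then $m\ge nd$, and $W_\chi$ is a direct summand of $W|_{P_\chi}$.

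Until Section 7 we assume that $O_p(Z(H))$ acts trivially on $W$. So we may take $H$ to be $\mathrm{SL}_N(q)$, $\mathrm{SU}_N(q)$, $\mathrm{Sp}_N(q)$ or $\mathrm{Spin}_N(q)$, of *type* L, U, S or O. Odd-dimensional orthogonal groups in characteristic $2$ count as type S. We write $P_i=Q_iL_i$ for the stabilizer of a singular $i$-space, and $Z$ for a long root subgroup.

Table 1 lists the orbits of $P$ on the nontrivial linear characters of $Q$; the first in each type is the *singular* orbit. Up to covers, $J$ is the classical factor of a Levi subgroup of $L_\chi$. We put $\epsilon=(-1)^N$ and $r=\lfloor N/2\rfloor$.

| Type | $[H:P]$ | $n$ | $J$ | $\alpha$ | $D$ |
|---|---|---|---|---|---|
| L | $\frac{q^N-1}{q-1}$ | $q^{N-1}-1$ | $\mathrm{SL}_{N-2}$ | $N-1$ | $N^2-1$ |
| U | $\frac{(q^N-\epsilon)(q^{N-1}+\epsilon)}{q^2-1}$ | $(q^{N-2}-\epsilon)(q^{N-3}+\epsilon)$ | $\mathrm{SU}_{N-4}$ | $2N-5$ | $N^2-1$ |
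| | | $(q-1)q^{N-3}(q^{N-2}-\epsilon)$ | $\mathrm{SU}_{N-3}$ | | |
| S | $\frac{q^N-1}{q-1}$ | $q^{N-2}-1$ | $\mathrm{Sp}_{N-4}$ | $N-2$ ($N-3$ if $q=2$) | $\binom{N+1}2$ |
| | | $\frac{q-1}2q^{r-1}(q^{r-1}\pm1)$, $q$ even | $\Omega^\pm_{N-2}$ | | |
| O, $N$ odd | $\frac{q^{N-1}-1}{q-1}$ | $q^{N-3}-1$ | $\Omega_{N-4}$ | $N-3$ | $\binom N2$ |
| | | $\frac{q-1}2q^{r-1}(q^{r-1}\pm1)$ | $\Omega^\pm_{N-3}$ | | |
| O$^\pm$ | $\frac{(q^r\mp1)(q^{r-1}\pm1)}{q-1}$ | $(q^{r-1}\mp1)(q^{r-2}\pm1)$ | $\Omega^\pm_{N-4}$ | $N-3$ | $\binom N2$ |
| | | $\frac{q-1}{(2,q-1)}q^{r-2}(q^{r-1}\mp1)$ | $\Omega_{N-3}$ | | |

*Table 1.*

Since $L_\chi^\infty$ is the normal closure of $J^\infty$, the group $J^\infty$ acts nontrivially on $W_\chi$. In particular $J$ is not solvable, and $N\ge4,5,6,7$ in types L, U, S, O. The table gives
$$|H|<q^D,\qquad [H:P]\le2q^{\alpha+2},\qquad n\ge\tfrac56q^\alpha\ \text{ unless }H=\mathrm{Sp}_6(2).\tag{1}$$

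We bound $d$ as in [LS], by restricting to the radical of a point stabilizer in $J$. A nontrivial module has dimension at least:

- $(q-1)/(2,q-1)$ for $\mathrm{SL}_2(q)$;
- the least $n$ in Table 1 with $N=b$, for $\mathrm{SL}_b$ ($b\ge3$), for $\mathrm{Spin}_b$ ($b\ge6$), and for $\mathrm{Sp}_b$ ($b\ge6$, $q$ even);
- $(q-1)q^{b-2}$ for $\mathrm{SU}_b$, and $\frac12(q-1)q^{b/2-1}$ for $\mathrm{Sp}_b$ with $q$ odd.

We use these together with $\mathrm{Spin}_4^-(q)\cong\mathrm{SL}_2(q^2)$ and $\mathrm{Spin}_6^-(q)\cong\mathrm{SU}_4(q)$. In particular $d\ge3$ unless $q=5$, $d\ge4$ if $q=3$, and $d\ge q-1$ if $q$ is even.

## 3. Some weight theory

Let $V$ be restricted and irreducible, with highest weight $\lambda=(\lambda_1,\lambda_2,\dots)$ in the usual coordinates. For $G=\mathrm{SL}(W)$, normalize so that $\lambda_{l+1}=0$. The *degree* of $V$ is $e=\sum|\lambda_i|$. Put $f(e)=2^e\binom le$.

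We use Premet's theorem [Pr] in type $A$: a restricted irreducible module has the same set of weights as its counterpart in characteristic $0$.

**Lemma 3.1.** *If $\dim V<2^{l-1}$, then $\lambda$ has integer coordinates, $e<l$, and $\dim V\ge f(e)$.*

*Proof.* Suppose $G\neq\mathrm{SL}(W)$. A weight with no zero coordinate has at least $2^{l-1}$ conjugates, so $\lambda$ is a partition of $e$. By Premet's theorem for the Levi subgroup $\mathrm{GL}_l$, the partition of $e$ whose $l$ coordinates are as equal as possible is a weight of $V$. Hence $e<l$. This weight is $(1^e,0^{l-e})$, which has $f(e)$ conjugates.

For $\mathrm{SL}(W)$, balance the first $l$ and the last $m-l$ coordinates separately. This gives a weight with $\min(a,l)$ positive and $\min(b,m-l)$ negative coordinates, where $a+b=e$. If $e\ge l$, none of the signs $+,0,-$ occurs more than $m-l$ times. There are then $l$ disjoint pairs of unequal coordinates, giving $2^l$ conjugates. So $e<l$, and there are at least $\binom me\ge f(e)$ conjugates. ∎

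**Lemma 3.2.** *If $\dim V<2^{l-1}$ and $2e\le d$, then $V$ has a nonzero $P_\chi$-submodule of dimension at most $d^e$.*

*Proof.* Suppose $G\ne\mathrm{SL}(W)$. Then $W_\chi$ is totally singular or nondegenerate, so we may choose a standard basis whose first $e$ vectors lie in $W_\chi$. A tensor product of wedges of these vectors is a maximal vector $v\in W_\chi^{\otimes e}$ of weight $\lambda$. The module $V$ is a quotient of $kG\,v$, and the image of $kP_\chi\,v$ is the required submodule.

For $\mathrm{SL}(W)$, choose a basis adapted to the summand $W_\chi$, with its first $a$ and last $b$ vectors in $W_\chi$. Argue in the same way in $W_\chi^{\otimes a}\otimes(W_\chi^*)^{\otimes b}$. ∎

By a *quadratic module* $\mathcal X$ we mean one of the following:

- a *square*, that is, $\Lambda^2W$ or (for $\ell\ne2$) $S^2W$, viewed inside $W\otimes W$;
- a *product* $W\otimes W'$, where $W'$ is a proper Frobenius twist of $W$ or $W^*$, or where $W'=W^*$ and $G=\mathrm{SL}(W)$.

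Each has a unique nontrivial $G$-composition factor, its *heart*, of dimension at least $\dim\mathcal X-2$. Up to duality, the restricted modules of degree $2$ are the hearts of the squares and of $W\otimes W^*$ (see [KL, §5.4]).

## 4. Preliminary analysis

**Lemma 4.1.** *If $V|_H$ is irreducible, then $\dim V\le|H/Z(H)|^{1/2}$. Moreover $\dim V\le[H:K]\dim U$ for each $K\le H$ and each nonzero $K$-submodule $U$ of $V$.*

*Suppose $V$ is the heart of $\mathcal X$, and let $Y$ be an $H$-submodule of $\mathcal X$ on which $H$ acts nontrivially. Then*
$$(m-1)^2\le\dim Y\ \text{ for a product},\qquad (m-1)^2\le2\dim Y\ \text{ for a square}.\tag{2}$$

*Proof.* The first bound is Burnside's, and the second holds because the translates of $U$ span $V$. As $H$ is perfect, $Y$ has a nontrivial composition factor, which must be $V$. ∎

Nonzero $H$-fixed tensors have rank $m$. So (2) applies to the span of the translates of any nonzero tensor of smaller rank.

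**Lemma 4.2.** *Let $H$ be of type S.*

*(a) The singular characters occur in $W$.*

*(b) If their eigenspaces have total dimension $m_0$, then $m\ge\frac{q^2+1}{2q}m_0$.*

*(c) If $q$ is even, then $m\ge q^{N-1}$. Moreover $m\ge33$ for $\mathrm{Sp}_6(2)$ and $m\ge140$ for $\mathrm{Sp}_8(2)$.*

*Proof.* Take $Z\le Q$ to be the group of transvections. The singular characters are the nontrivial linear characters of $Q/Z$.

(a) We may assume that $q$ is even and $L_\chi=\mathrm O^\pm_{N-2}(q)$. This group is generated by a class of transvections and is not scalar on $W_\chi$. So some transvection $t\in L_\chi$ fixes a nonzero $w\in W_\chi$.

Let $Z'\le Q'$ be the transvection group and the unipotent radical in $L$ attached to the centre of $t$. Both meet $L_\chi$ in $\langle t\rangle$. Summing $w$ over $Z'/\langle t\rangle$ gives a $Z'$-fixed vector involving exactly $q/2$ characters of $Q$. If (a) failed, then $W^Z=W^Q$, and by conjugacy $Q'$ would fix this vector. But $\chi$ has $q^{N-3}/2$ conjugates under $Q'$.

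(b) Let $A\ge Z$ be the abelian group generated by the $q+1$ transvection groups centred in a totally isotropic plane. Its characters correspond to quadratic forms on the plane, so a nontrivial one kills at most two of these groups. Hence
$$(q+1)(\dim W^Z-\dim W^A)\le2(m-\dim W^A).$$
Now $\dim W^Z\ge m_0$, and restriction to $A\cap Q$ shows that $\dim W^Z-\dim W^A\ge(1-1/q)m_0$. The claim follows.

(c) Let $q\ge4$, so that $d\ge q-1$. If $\chi$ is singular, use (b). Otherwise $nd\ge\frac{15}{32}(q-1)^2q^{N-2}\ge q^{N-1}$.

Let $q=2$. For $N=6$, part (a) gives $m\ge6\cdot3+15$. For $N=8$, we have $nd\ge28\cdot5$. For $N\ge10$, use $d\ge6$ and (1). ∎

**Lemma 4.3.** *There is an integer $j$ with $3\le j<n$ and $|H|^{1/2}<f(j)<2^{l-1}$ such that, if $j>3$, then $d\ge2j-2$ and $(n-1)^3>6n[H:P]$.*

*Proof.* Note that $f(3)\ge(m-5)^3/6$. For $\mathrm{Sp}_6(2)$, $\mathrm{Sp}_8(2)$ and $\Omega_{10}^-(2)$ we have $m\ge33$, $140$ and $595$, and $j=3$ works. For the other groups put $j=\max(3,\lceil D/2\alpha\rceil)$.

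Suppose $j=3$. Either $d\ge3$, or $q=5$ and $n\ge0.96q^\alpha$. In both cases $m-5\ge1.82q^\alpha$, so $f(3)>q^{3\alpha}>|H|^{1/2}$.

Suppose $j>3$. In type L we have $N\ge6$ and $2j-2\le N\le2^{N-3}-1\le d$. In type U we have $N\ge9$, and in types S and O we have $N\ge10$. In these three types $2j-2\le\max(6,N-4)\le d$, by the bounds of Section 2. Thus $d\ge3j/2$, and
$$f(j)\ge(2l/j)^j\ge q^{\alpha j}>|H|^{1/2}.$$
In type L we have $[H:P]\le2n+1$ and $n\ge31$. Otherwise $\alpha\ge7$, so (1) gives $[H:P]\le2.4q^2n$ and $n\ge26q^2$. Either way $(n-1)^3>6n[H:P]$.

Finally $f(j)<2^{l-1}$, since $l\ge16$ if $j=3$ and $l\ge20j$ otherwise. ∎

The next lemma is the main tool in degree two. Let $\Theta$ be a $P_i$-orbit of irreducible characters of $Q_i$ that is closed under Galois conjugation and, if $p=2$, consists of real characters. Let its members have degree $\delta$ and multiplicity $\mu>0$ in $W$. Put $m_\Theta=|\Theta|\delta\mu$, and assume $m_\Theta<m$. Let $h$ be central in $L_i$, with cycles of length $z$ on $\Theta$. Put
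$$\kappa=z|\Theta|\delta^2/[H:P_i].$$
Put $\eta=1$ if $\mathcal X$ is a square and $p=2$, and $\eta=0$ otherwise.

**Lemma 4.4.** *Suppose that $H$ is irreducible on the heart of $\mathcal X$, and that $\mu\ge2$ if $\mathcal X$ is a square. Then*
$$m_\Theta\sqrt{1+\eta/\mu}\ \ge\ (m-1)\sqrt\kappa .$$
*In particular $\kappa\le1+\eta/\mu$.*

*Proof.* Let $\mathcal X=W\otimes W'$. On $Q_i$, the module $W'$ is a Galois conjugate of $W$. So $U_0=\bigoplus_{\theta\in\Theta}(W_\theta\otimes W'_{\bar\theta})^{Q_i}$ has $|\Theta|$ summands of dimension $\mu^2$. An eigenvector of $h$ in $U_0$ is determined by one component from each cycle. Hence an eigenspace of $h$ is a $P_i$-submodule of dimension at most $|\Theta|\mu^2/z$.

For a square, take $W'=W$ and replace $U_0$ by $U_0\cap\mathcal X$. If $p=2$, the summands have dimension $\binom{\mu\pm1}2>0$, and the same argument applies.

If $p$ is odd, there are $|\Theta|/2$ summands of dimension $\mu^2$, and $h$ permutes them in cycles of length $z$ or $z/2$. In the second case $h^{z/2}$ interchanges the two tensor factors of each summand, so it is not scalar. For an eigenvalue $c$, the kernel and image of $h^{z/2}-c$ are nonzero submodules compatible with the decomposition. One of them has at most half the dimension, and we take an $h$-eigenspace in that one.

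So every square has a nonzero $P_i$-submodule of dimension at most $|\Theta|\mu(\mu+\eta)/2z$. Now apply (2). ∎

**Lemma 4.5.** *Let $H$ be of type S with $q$ even, or of type O with $q\le3$. Then $W^*\cong W^\sigma$ for some isometry $\sigma$ of the natural module of $H$. Unless $H$ is of type O with $N\equiv2\pmod 4$, we may take $\sigma=1$ if $q$ is even and $\det\sigma=1$ if $q=3$.*

*Proof.* By linear independence of Brauer characters, it suffices to show that each $g\in H$ is inverted by an element of the relevant group of isometries.

For even $q$, every element of $\mathrm{Sp}_N(q)$ and of $\mathrm O_N^\pm(q)$ is real [EN]. So is every element of $\Omega^\pm_N(q)$ when $4\mid N$ [TZ, Theorem 1.2].

Let $q=3$, and split the natural module into orthogonally indecomposable summands for the image $\bar g$ of $g$. On each, $\bar g=\tau_1\tau_2$ with isometries satisfying $\tau_i^2=1$ [Wo]. On a summand, either $\bar g$ has no eigenvalue $\pm1$, or $\pm\bar g$ is unipotent with two Jordan blocks of equal even size or with one block of odd size.

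Each $\tau_i$ anticommutes with $\bar g-\bar g^{-1}$. So its two eigenspaces have equal dimension, except on an odd block, where the dimensions differ by $\pm1$. There the differences for $\tau_1$ and $\tau_2$ agree if $\bar g$ is unipotent and are opposite otherwise. The odd blocks of the latter kind are even in number, as $\det\bar g=1$.

Changing the signs of both $\tau_i$ on suitable blocks, we make their $(-1)$-eigenspaces have the same dimension $s$. We can take $s=N/2$ if $N$ is even, and $s$ even if $N$ is odd. Lift $\tau_i$ to a product $u_i$ of $s$ orthogonal vectors in the Clifford algebra. Then $g=cu_1u_2$ for a scalar $c$. Reversal inverts $g$ and multiplies $u_1$ and $u_2$ by the same sign. Hence $g^{-1}=cu_2u_1=u_1^{-1}gu_1$. ∎

## 5. The restricted case

**Proposition 5.1.** *If $V$ is restricted and $V|_H$ is irreducible, then $e\le2$.*

*Proof.* By Lemmas 4.1, 4.3 and 3.1, we have $e<l$ and $f(e)\le\dim V<f(j)<f(l)$. Since $f$ is unimodal, $e<j$. If $e\ge3$, then $j>3$ and $2e\le d$, so Lemma 3.2 gives
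$$d^e\,n[H:P]\ \ge\ f(e)\ \ge\ \frac{(m-2e+1)^e}{e!}\ \ge\ d^e\frac{(n-1)^e}{e!}\ \ge\ d^e\frac{(n-1)^3}6 .$$
This contradicts Lemma 4.3. ∎

In the next three proofs we suppose that $H$ is irreducible on the heart of $\mathcal X$ and derive a contradiction.

**Proposition 5.2.** *The group $H$ is reducible on the heart of $\mathcal X$ in the following cases:*

*(a) type O with $q\ge4$;*

*(b) type S with $q\ge3$, unless $q$ is even and $\mathcal X$ is a square;*

*(c) type U;*

*(d) type L, if $\mathcal X$ is a product.*

*Proof.* In (a)–(c), let $Z$ be the long root subgroup normalized by $P_i$. Let $h$ be the value of the corresponding coroot at a generator $t$ of $\mathbb F_q^*$. It acts on $Q_i/Z$ as $t$ and on $Z$ as $t^2$.

(a) Take $i=2$, and let $\Theta$ consist of the $q-1$ nonlinear characters of $Q_2$. Then $\delta=q^{N-4}$ and $z=(q-1)/(2,q-1)$. Each nontrivial character of $Z\le Q$ is the restriction of at least $q^{N-4}$ conjugates of $\chi$, so $\mu\ge d$. Some conjugate is trivial on $Z$, so $m_\Theta<m$.

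The index $[H:P_2]$ is $[H:P]/(q^2-1)$ times the length of the singular orbit. Hence
$$[H:P_2]\le\frac{q^2(q^2+1)}{(q-1)(q^2-1)}\,q^{2N-8}.\tag{3}$$
So $\kappa>1.18$ for odd $q$, while $\kappa>1.48$ and $\mu\ge3$ for even $q$. This contradicts Lemma 4.4.

(b) Take $i=1$ and the singular orbit, with $z=q-1$. Here $\eta=0$ and $\sqrt\kappa\ge0.66$. But $m_\Theta\le0.6m$ by Lemma 4.2.

(c) Take $i=1$ and use two orbits. Let $\Theta_1$ consist of the $q-1$ nonlinear characters, with $\delta=q^{N-2}$ and $z=(q-1)/(2,q-1)$. Let $\Theta_2$ be the orbit of $\chi$, with $z=q-1$. A conjugate of $Z$ in $L$ moves at least half of $\Theta_2$. So $\dim[W,Z]\ge nd/4>(q-1)q^{N-2}$, and $\mu_1\ge2$.

If $q\ge4$, then $\kappa_1>1.5$, which contradicts Lemma 4.4. If $q=3$, then $\sqrt{\kappa_1}>0.76$ and $\sqrt{\kappa_2}>0.40$, contradicting $m_{\Theta_1}+m_{\Theta_2}\le m$.

If $q=2$, then $N\ge7$, $m\ge2640$ and $2^{N-3}\le m/165$. Also $\kappa_1\ge0.3735$ and $\kappa_2\,d/(d+1)\ge0.158$; the extreme case is $N=8$, $n=2079$, $d=5$. Lemma 4.4 gives
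$$m_{\Theta_1}+2^{N-3}\ge0.611(m-1),\qquad m_{\Theta_2}\ge0.397(m-1).$$
Adding these yields $m\le520$, a contradiction.

(d) Write $X_{ab}$ for the root subgroups, and let $\chi$ be nontrivial on $X_{12}$ and trivial on the other $X_{1b}$. Some vector of $W_\chi$ affords a nontrivial character of $X_{34}\le J$. Decompose it under the radical of the stabilizer of $\langle e_1,e_3\rangle$. The characters that occur, viewed as $2\times(N-2)$ matrices, have rank $2$.

So $W$ involves an orbit $\Theta$ of rank $2$ characters of $Q_2$. Its length is $(q^{N-2}-1)(q^{N-2}-q)$, halved if $N=4$ and $q$ is odd. It is closed under scalars. Also $m_\Theta<m$, since some conjugate of $\chi$ is trivial on the first row of $Q_2$.

The normal subgroup $\mathrm{SL}_2(q)$ of $L_2$ acts semiregularly on $\Theta$. Using its fixed space in place of an $h$-eigenspace, the proof of Lemma 4.4 applies with $z=q(q^2-1)$. Since $[H:P_2]<\frac83q^{2N-4}$, we get $\kappa>1.4$, a contradiction. ∎

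**Proposition 5.3.** *In type L, the group $H$ is reducible on the heart of each square.*

*Proof.* Keep the notation of (d), and put $Q'=\langle X_{2b}:b\ge3\rangle\le L_\chi$.

Suppose first that $Q'$ is trivial on $W_\chi$. Then $W^{Q_2}$ contains an irreducible $\mathrm{SL}_2(q)\times J$-submodule $\tau\otimes M$ with $2\le\dim M\le d$. An element $g\in L_2$ inducing $\mathrm{diag}(-1,1)$ on the first factor carries $\tau$ to $\tau^*$.

The invariant line in $\tau\otimes\tau^*$ therefore gives a nonzero submodule $U$ of $\mathcal X$ for $K=Q_2(\mathrm{SL}_2(q)\times J)$. It is $M\otimes M^g$ if $g$ moves $\tau\otimes M$, and a square of $M$ otherwise. So $\dim U\le d^2$. For $q=2$ we take $g=1$ and get $\dim U\le\frac23d^2$. As $[H:K]<n(n+1)q/(q^2-1)$ and $n\ge15$,
$$2[H:K]\dim U<\tfrac89n(n+1)d^2<(m-1)^2,$$
contradicting (2).

Now suppose that $Q'$ has an eigenspace $W_{\chi,\psi}$ in $W_\chi$ with $\psi\ne1$, of dimension $\mu$. Put $n'=q^{N-2}-1\ge7$. Then $m\ge nn'\mu$, and the stabilizer of $W_{\chi,\psi}$ has index $nn'[H:P]$.

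If $q>2$, take $U=W_{\chi,\psi}\otimes W_{\chi,c\psi}$ with $c\ne0,1$. If $q=2$ and $\mu\ge2$, take the relevant square of $W_{\chi,\psi}$. In both cases $\dim U\le\mu^2$, and (2) fails because $[H:P]\le2n+1$.

Finally let $q=2$ and $\mu=1$. For suitable $\psi$, the line $W_{\chi,\psi}$ is fixed by $Q_3$ and normalized by $\mathrm{SL}_{N-3}(2)$. Its span under $\mathrm{SL}_3(2)$ has dimension at least $2$, so $\mathcal X$ has a nonzero $P_3$-submodule of dimension at most $8$. As $[H:P_3]=nn'[H:P]/21$, again (2) fails. ∎

**Proposition 5.4.** *Let $H$ be as in Lemma 4.5. Then $H$ is reducible on the heart of each square and of $W\otimes W^*$.*

*Proof.* Consider $W\otimes W^*$ first. If $W$ is self-dual, the submodule $\Lambda^2W$ violates (2). Otherwise $H$ is of type O, with $[H:P]<6n$ and $m\ge3n$. The projection onto $W_\chi$ is fixed by $P_\chi$, and its translates violate (2).

Now let $\mathcal X$ be a square. Take $\sigma$ as in Lemma 4.5, with $\sigma=1$ if $W$ is self-dual. For each isometry $x$ in the coset of $\sigma$ modulo the image of $H$, there is a nonzero $b_x\in W\otimes W$ fixed by all $g\otimes g^x$. It is unique up to a scalar. The group $H$ permutes the lines $kb_x$ by conjugation, and the flip takes $kb_x$ to $kb_{x^{-1}}$.

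If $x^2$ is not scalar, these two lines are distinct, so $b_x\pm\operatorname{flip}(b_x)$ is a nonzero element of $\mathcal X$. It generates a submodule of dimension at most $c$, the number of pairs $\{y,y^{-1}\}$ with $y$ conjugate to $x$.

This element is not fixed by $H$. That is clear if $W$ is not self-dual. If $W$ is self-dual, it corresponds to the operator $x\pm x^{-1}$. We shall then take $x\in L$ of odd order. It moves some conjugate of $\chi$, so the operator is not scalar.

| $H$ | Coset of $\sigma$ | $x$ | $c$ less than | $m$ at least |
|---|---|---|---|---|
| S | trivial | of order $q+1$ in $\mathrm{Sp}_2(q)$ | $q^{2N-1}/(2q+2)$ | $q^{N-1}$ |
| O, $q=2$ | trivial | plane rotation $y$ of order $3$ | $\frac25\,4^{N-2}$ | $\frac54\,2^{N-2}$ |
| O, $q=2$, $N\ge14$ | $\mathrm O\setminus\Omega$ | $y$ times a commuting reflection | $0.35\cdot2^{3N-7}$ | $\frac{25}{36}\,2^{2N-10}$ |
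| O, $q=3$ | trivial | long root element | $3^{2N-6}$ | $\frac{10}3\,3^{N-3}$ |
| O, $q=3$ | $\mathrm{SO}\setminus\Omega$ | plane rotation of order $4$ | $3.6\cdot3^{2N-6}$ | $\frac{10}3\,3^{N-3}$ |

*Table 2.*

The values of $c$ are obtained as follows.

- In row 1, $c=q^{N-1}(q^N-1)/(2q+2)$.
- In rows 2 and 5, $c$ counts anisotropic planes. There are $q^{N-2}(q^r\mp1)(q^{r-1}\mp1)/(2q+2)$ for even $N$, and $q^{N-2}(q^{N-1}-1)/(2q+2)$ for odd $N$.
- In row 3, multiply the number of reflections, at most $2^{r-1}(2^r+1)$, by the count in row 1 for $\mathrm{Sp}_{N-2}(2)$.
- In row 4, $c=[H:P_2]$.

The last column comes from Lemma 4.2 and Section 2. In every row $2c<(m-1)^2$, contradicting (2). Two cases remain, both of type O with $W$ not self-dual.

*Case 1: $q=3$, $N\equiv2\pmod4$ and $\det\sigma=-1$.* Put $a=N-4$. Take $\sigma$ to be a reflection in the $a$-dimensional orthogonal space attached to $L_2$. Let $\theta$ be a nonlinear character of $Q_2$, and let $b\neq0$ be the component of $b_\sigma$ in $W_\theta\otimes W_{\bar\theta}$.

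The image of $kQ_2$ in $\operatorname{End}(W_{\bar\theta})$ is a matrix algebra. So $\sigma$ acts on it as conjugation by a unit $u$, unique up to a scalar. Then $(1\otimes u^{-1})b$ is fixed by $Q_2$. Its line is stable under $K=Q_2\,C_{L_2}(Z,\sigma)$, and it embeds in $\mathcal X$ because $\theta\ne\bar\theta$.

Counting reflections gives $[P_2:K]\le\frac{28}{27}3^{a-1}$, so $2[H:K]<3.9\cdot3^{3a}$ by (3). On the other hand $n\ge2.9\cdot3^a$ and $d^2\ge\frac{400}{729}3^a$, the extreme case being $a=6$, $d=20$. Thus $m^2>4.6\cdot3^{3a}$, contradicting (2).

*Case 2: $H=\Omega_{10}^\pm(2)$.* Here $595\le m<3200$, by Section 2 and Lemma 4.1. We may assume $\ell>0$, replacing $0$ by a prime not dividing $|H|$. Let $s$ be the semisimple $\ell'$-element labelling the series of $W$. Its centralizer $C$ is a Levi subgroup.

If $s=1$, the Brauer character of $W$ is an integral combination of restrictions of unipotent characters [GH]. These are real, so $W$ is self-dual, which is not the case.

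So $s\ne1$. By [BR], Lusztig induction is a Morita equivalence from the unipotent blocks of $C$ to this series. It multiplies dimensions by $[H:C]_{2'}$ and commutes with reduction modulo $\ell$. This index is less than $3200$ only for $C=3\times\Omega_8^\mp(2)$ and $C=\mathrm{GU}_5(2)$, where it is $155$, $187$ or $595$.

By Section 2, the corresponding module for $C$ is one-dimensional. Hence $H=\Omega_{10}^-(2)$, $m=595$, and $W$ lifts to characteristic $0$. The squares of the lift have dimensions $176715$ and $177310$, and neither is a character degree of $H$ [At]. So both squares of $W$ are reducible. ∎

Propositions 5.1–5.4 prove Theorem 1(a) under our standing assumption.

## 6. The nonrestricted case

Let $V$ be as in Theorem 1(b), with $V|_H$ irreducible. The product of any subset of its factors is irreducible for $H$. By part (a), each factor is a twist of $W$ or $W^*$, so it has a $P_\chi$-submodule of dimension $d$.

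If there were three factors, Lemma 4.1 would give
$$m^3\le|H|^{1/2}\qquad\text{and}\qquad(nd)^3\le n[H:P]\,d^3 .$$
The first inequality contradicts Lemma 4.3 if $j=3$, and the second does so if $j>3$. So there are exactly two factors. They are inequivalent for $H$, since a tensor square is reducible.

After twisting and dualizing, $V$ is a product $W\otimes W'$. By Proposition 5.2, $H$ is of type O with $q\le3$ or of type S with $q=2$. This proves part (b) under the same assumption.

## 7. Exceptional covers

It remains to consider the case where $O_p(Z(H))$ acts nontrivially on $W$. Since $P$ is not solvable, $H/Z(H)$ is one of the six groups below. The character $\chi$ lies over a nontrivial character of $O_p(Z(H))$. The orbits of $P$ on such linear characters, when any exist, are found by restricting the faithful characters in [At] to $P$:

| $L_3(4)$ | $L_4(2)$ | $\mathrm{Sp}_6(2)$ | $U_6(2)$ | $\Omega_8^+(2)$ | $\Omega_7(3)$ |
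|---|---|---|---|---|---|
| $6,\ 10$ | $8$ | none | $40,\ 216$ | $8,\ 56$ | $27,\ 216$ |

As $L_\chi$ is not solvable, only the last three groups occur.

- For $U_6(2)$ we have $n=216$, and $Q$ also has a constituent of degree $16$. So $m\ge448$.
- For $\Omega_8^+(2)$ we have $m>8$, so $m\ge56$ by [HM].
- For $\Omega_7(3)$, $m$ is a proper multiple of $27$, so $m\ge270$ by [HM].

In each case $|H/Z(H)|^{1/2}<f(3)<2^{l-1}$. As before, this excludes degrees above $2$ and products of three factors.

Each heart has dimension at least $\binom m2-2$. For $U_6(2)$, and for $\Omega_8^+(2)$ with $m\ge164$, this exceeds $|H/Z(H)|^{1/2}$. For $\Omega_7(3)$, the group acts on a heart through $3.\Omega_7(3)$, and $\binom{270}2-2$ exceeds all character degrees of that group [At].

For $\Omega_8^+(2)$ with $m<164$, the module $W$ is self-dual [HM]. The argument of Proposition 5.4 then applies, with $c=1120$ in row 2 of Table 2. Twisted products of two inequivalent factors are permitted by part (b) for this group. The proof of Theorem 1 is complete. ∎
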